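# Postcritically finite maps in $p$-adic moduli space: finiteness, discreteness and accumulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto and Ih proved a finiteness theorem for postcritically finite (PCF) maps in one-parameter $p$-adic families whose critical orbits are confined to fixed chains of discs. We prove it in any number of parameters, assuming only that the Lyapunov exponent is constant. For one-parameter families with one free critical point, this hypothesis is also necessary. We then compute the local dimension of the PCF set in the full moduli space at each of its points outside the flexible Lattès locus. In particular, such a PCF map is isolated if and only if no critical point lands on a repelling cycle. Non-isolated PCF maps exist for every prime and every degree.

## 1. Introduction

Let $K=\mathbb C_p$, with $|p|=1/p$, and let $d\ge2$. We identify varieties with their $K$-points. Let $\mathrm{Rat}_d$ be the space of rational maps of degree $d$. Give $M_d=\mathrm{Rat}_d/\mathrm{PGL}_2$ the quotient of the $p$-adic topology.

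A map is *PCF* if all its critical points are preperiodic. We call a PCF map *rigid* if it is not a flexible Lattès map, and write $\mathcal P_d\subset M_d$ for the set of rigid PCF classes.

### Known results

The strongest previous discreteness result known to me is the following.

**Theorem (Benedetto–Ih [BI, Theorem 1.1]).** *Let $f_t$ be a family of degree $d$ over a disc $|t|<S$, with marked critical points $c_i(t)$. Suppose that for each $i$ there are rational open discs $U_0,\dots,U_n$, independent of $t$, with $c_i(t)\in U_0$, $f_t(U_j)\subset U_{j+1}$, and $U_n\subset U_m$ for some $m<n$. Then one of the following holds:*

- *(a) each disc $|t|\le s<S$ contains only finitely many PCF parameters;*
- *(b) every $f_t$ is a flexible Lattès map;*
- *(c) all the $f_t$ are conjugate.*

This does not give discreteness in $M_d$, because a convergent sequence need not lie on an analytic curve.

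In the other direction, Rivera-Letelier [R2] showed that preperiodic parameters accumulate at a one-parameter Misiurewicz bifurcation. This gives a non-isolated PCF polynomial of degree $p+1$ [BI, §7]. Other PCF maps with bad reduction appear in [Le, AMT]. Over number fields, $\mathcal P_d$ has finitely many points of bounded degree [BIJL].

### New results

Let $\|\cdot\|$ be the maximum norm, on vectors and on coefficients of polynomials. Put $\mathbb B=\{t\in K^N:\|t\|<S\}$. A *family* $f_t$ over $\mathbb B$ is given by a pair $F_t$ of binary forms of degree $d$, with coefficients analytic on $\mathbb B$ and nowhere vanishing resultant. Let $L(f)$ be the Lyapunov exponent of the equilibrium measure of $f$; see (2) below.

**Theorem A.** *Let $f_t$ be a family over $\mathbb B$, of any dimension $N$, such that $L(f_t)$ is constant. For each $s<S$, the PCF maps $f_t$ with $\|t\|\le s$ have postcritical sets of bounded size, and the rigid ones form finitely many conjugacy classes. If $N=1$, one of (a), (b), (c) holds.*

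The hypothesis of [BI] implies that $L$ is constant (§2), and it is strictly stronger even when $N=1$ (§6). In Theorem A the critical points need not be marked, and nothing is assumed about where they lie.

**Theorem B.** *Let $N=1$. Suppose that the critical points are marked, and that exactly one of them (possibly multiple) is not persistently preperiodic. Then (a) holds if and only if $L(f_t)$ is constant. Hence the accumulation points of the PCF parameters are exactly the points where $L(f_t)$ is not locally constant.*

Call a point $x$ *trapped* by $f$ if some iterate of $x$ lies in a disc $U\subset\mathbb P^1$ with $f^q(U)\subset U$ for some $q\ge1$. By the Schwarz lemma, a preperiodic point is trapped exactly when it lands on a non-repelling cycle. Let $\nu(f)$ be the number of untrapped critical points, counted with multiplicity.

Let $\dim_f\mathcal P_d$ be the dimension of the Zariski closure of $\mathcal P_d\cap\mathcal U$, for all sufficiently small neighbourhoods $\mathcal U$ of $[f]$. It is positive exactly when $\mathcal P_d$ accumulates at $[f]$.

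**Theorem C.** *For every $f\in\mathrm{Rat}_d$,*
$$\dim_f\mathcal P_d\le\nu(f),$$
*with equality if $[f]\in\mathcal P_d$. In particular, a rigid PCF class is isolated in $\mathcal P_d$ if and only if no critical point lands on a repelling cycle.*

For a lift $F$ of $f$, put $W_F=d^{-1}\det DF$. Its coefficients are integer polynomials in those of $F$, and its roots are the critical points of $f$.

**Corollary D.**

1. *Let $f$ have good reduction, with $\|F\|=|\mathrm{Res}\,F|=1$. For $s<\|W_F\|$, the ball $\|F'-F\|\le s$ contains only finitely many rigid PCF classes. This can fail for $s=\|W_F\|$.*
2. *$\mathcal P_d$ does not accumulate at any map with potentially good reduction, or at any flexible Lattès map.*
3. *For each $n$, only finitely many classes in $\mathcal P_d$ have potentially good reduction and a representative over an extension of $\mathbb Q_p$ of degree at most $n$.*

**Theorem E.** *For every $p$ and every $d\ge2$, there is $t\in K$ with $|t|>1$ such that $f(z)=tz/(1+z)^d$ is rigid PCF and $\dim_f\mathcal P_d\ge2d-3$. Thus $\mathcal P_d$ is never discrete.*

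We do not determine which non-PCF maps with $\nu(f)>0$ are accumulation points of $\mathcal P_d$.

### Method

Near one PCF parameter, high finite differences of the critical orbits are very small. A three-circles inequality carries this smallness across the polydisc, and Fourier analysis on each eventual cycle turns it into a bound on the period.

Propagating information from one preperiodic parameter is in the spirit of Dujardin and Favre's work over $\mathbb C$ [DF]. The estimate at an indifferent cycle is the one behind $p$-adic interpolation of iterates [R1, Po]. As in [BI], we use Thurston rigidity and a Fatou-type lemma going back to [BIJL].

## 2. Preliminaries

### Analytic functions

For $h=\sum h_It^I$ analytic on $\mathbb B$ and $0<r<S$, put
$$\|h\|_r=\max_I|h_I|r^{|I|}=\sup_{\|t\|\le r}|h(t)|.$$
We use three standard facts:

- $\log\|h\|_r$ is convex in $\log r$.
- $|h(t)-h(0)|\le\|h\|_r\|t\|/r$ for $\|t\|\le r$.
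- A zero-free analytic function on a polydisc has constant absolute value.

### Green functions

Write $w\wedge w'=w_1w_2'-w_2w_1'$. The chordal metric $\sigma([w],[w'])=|w\wedge w'|/(\|w\|\|w'\|)$ is an ultrametric.

In a family, $|\mathrm{Res}\,F_t|$ is constant. So on each closed subpolydisc there is $C_0\ge1$ with
$$C_0^{-1}\|w\|^d\le\|F_t(w)\|\le C_0\|w\|^d.$$
On that subpolydisc the $f_t$ have a common Lipschitz constant $\Lambda\ge1$, and $\sigma(f_t(x),f_0(x))\le C_0\|F_t-F_0\|$. The Green function $G_t(w)=\lim d^{-n}\log\|F_t^n(w)\|$ is continuous in $(t,w)$ and satisfies
$$G_t\circ F_t=d\,G_t,\qquad \big|G_t(w)-\log\|w\|\big|\le\log C_0.\tag{1}$$

If $W_{F_t}(w)=\prod_i w\wedge c_i$, then DeMarco's formula ([DeM]; see [Ok] over $K$) reads
$$L(f_t)=\sum_iG_t(c_i)-\frac2d\log|\mathrm{Res}\,F_t|.\tag{2}$$
The reader may take (2) as the definition of $L$.

### Passive multisections

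A *multisection* is a binary form $A_t$ of degree $k\ge1$ whose coefficients are analytic on $\mathbb B$ and have no common zero. For each $t$, factor $A_t(w)=\prod_{i=1}^k w\wedge a_i$ and put
$$Z_t=\{[a_1],\dots,[a_k]\},\qquad g_A(t)=\sum_iG_t(a_i).$$
Neither depends on the factorization. Call $A$ *passive* if $g_A$ is constant. By (2), $L$ is constant exactly when $W_{F_t}$ is passive.

A multisection of degree one is a *marked point* $a(t)$. For $N=1$, the function $g_a$ is the potential of Irokawa's activity measure [Ir].

We use the homogeneous form of the theorem on symmetric functions: a symmetric polynomial in the vectors $a_1,\dots,a_k$, homogeneous of the same degree in each, is a polynomial in the coefficients of $A_t$. In particular,
$$A_{n,t}(w)=\prod_i w\wedge F_t^n(a_i)$$
has analytic coefficients. By Gauss's lemma and (1),
$$\big|\log\|A_{n,t}\|-d^ng_A(t)\big|\le k\log C_0.\tag{3}$$

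**Lemma 2.1.**

1. *Suppose there is $\epsilon>0$ such that, for infinitely many $n$, some point $b_n$ is at distance at least $\epsilon$ from $f_t^n(Z_t)$ for all $t$. Then $A$ is passive.*
2. *If $N=1$, a persistently preperiodic marked point is passive.*

*Proof.* (1) Lift $b_n$ to a vector of norm one. Then
$$\epsilon^k\|A_{n,t}\|\le|A_{n,t}(b_n)|\le\|A_{n,t}\|.$$
The middle term never vanishes, so it is independent of $t$. Take logarithms, divide by $d^n$, and use (3).

(2) We have $F_t^n(a)=u(t)F_t^m(a)$ for some $n>m$, where $u$ is meromorphic without zeros or poles. So $(d^n-d^m)g_a=\log|u|$ is constant. ∎

Under the hypothesis of [BI], part (1) applies to each critical point, so $L$ is constant. They allow meromorphic coefficients, but denominators can be cleared on every smaller disc. Thus Theorem A contains their theorem.

### Rigidity

Let $\mathcal L\subset\mathrm{Rat}_d$ be the flexible Lattès locus. The following results transfer from $\mathbb C$ through a field isomorphism $\mathbb C\simeq K$.

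**Thurston rigidity** ([DH]; see [BBLPP, Corollary 3.7]). *For fixed $M\ge0$ and $Q\ge1$, the maps $f\notin\mathcal L$ with $f^{M+Q}(c)=f^M(c)$ at every critical point form finitely many conjugacy classes.*

All multipliers of a map in $\mathcal L$ are integers [Mi], so it has no repelling cycle over $K$.

Stabilizers in $\mathrm{PGL}_2$ are finite. Hence all conjugacy classes in $\mathrm{Rat}_d$ have dimension $3$ and are Zariski closed.

The set $\mathcal L$ is also Zariski closed. To see this, consider the maps $f$ such that $f^*\phi=d\cdot\phi$ for some quadratic differential $\phi=(X\,dY-Y\,dX)^2/H$, with $H$ a nonzero binary quartic. This set contains $\mathcal L$. It is closed, being the projection of the closed subset $W_F^2H=d\cdot H\circ F$ of $\mathrm{Rat}_d\times\mathbb P^4$.

Conversely, for such $f$ the pole orders of $\phi$ satisfy $n(x)-2=\deg_xf\cdot(n(f(x))-2)$. The multiple poles would therefore form totally ramified cycles of double poles. Their leading coefficients would satisfy $d\,\rho(x)=d^2\rho(f(x))$, which is impossible around a cycle. So $H$ is squarefree, and $f$ lifts to a self-map of the elliptic curve $y^2=H$ that multiplies the invariant differential by $\sqrt d$. A real multiplier of an endomorphism is an integer, so $f\in\mathcal L$.

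## 3. Passivity bounds orbit lengths

**Theorem 3.1.** *Let $A$ be a passive multisection and $0<s<S$. There are $M\ge0$ and $Q\ge1$ with the following property. If $\|t\|\le s$, $f_t$ is PCF, and every point of $Z_t$ is preperiodic, then $f_t^{M+Q}=f_t^M$ on $Z_t$.*

Fix $s<s'<S$ and put $\gamma_n=\exp(d^ng_A)$. By (3), there is $C\ge1$ with
$$C^{-1}\gamma_n\le\|A_{n,t}\|\le C\gamma_n\qquad(n\ge0,\ \|t\|\le s').\tag{4}$$

To form linear combinations of points of $\mathbb P^1$, we embed it in a field. Let $\mathbb K$ be the completion of $K(z)$ for the Gauss norm, and define
$$\iota:\mathbb P^1(K)\to\mathbb K,\qquad \iota([X:Y])=\frac{Y}{zY-X}.$$
Direct computation gives $|\iota(x)|\le1$ and $|\iota(x)-\iota(x')|=\sigma(x,x')$.

For $x\in Z_t$, write $x_n=f_t^n(x)$ and $u_n=\iota(x_n)$. Let $T$ be the shift on sequences, and put $\Delta_Q=T^Q-1$.

### The local estimate

Suppose every point of $Z_0$ is preperiodic. Choose $m,q$ so that $f_0^m(Z_0)$ consists of fixed points of $f_0^q$, and so that each of their multipliers $\lambda$ with $|\lambda|=1$ satisfies $|\lambda-1|<1$. This is possible because the residue field is $\overline{\mathbb F}_p$.

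**Lemma 3.2.** *There are $0<\delta<s$ and $0<\kappa<1$ such that, for $\|t\|\le\delta$ and $x\in Z_t$,*
$$|(\Delta_{qp^e}^{\,j}u)_n|\le\kappa^{ej}\qquad(e,j\ge1,\ n\ge m+qej).\tag{5}$$
*If all points of $f_0^m(Z_0)$ are repelling, then $x_{m+q}=x_m$.*

*Proof.* Let $\Omega$ be the finite union of the $f_0$-orbits of the points of $Z_0$. At each periodic $\beta\in\Omega$, use a coordinate $y\mapsto[w_0+yw_1]$, where $w_0,w_1$ is a basis of $\mathcal O_K^2$ and $[w_0]=\beta$. It is isometric on $|y|\le1$. Let $h_t(y)$ be $f_t^q$ in this coordinate, and let $\lambda=h_0'(0)$.

Choose $r<1$ small, and then $\delta$ small, so that for $\|t\|\le\delta$:

- distinct points of $\Omega$ are more than $\Lambda r$ apart;
- $\sigma(f_t(x),f_0(x))\le r$ for all $x$, and $C^2\delta/s'\le r^k$;
- at each $\beta$, the series $h_t$ converges on $|y|\le r$, and $\|h_t-\lambda y\|_r\le r/2$.

The last condition gives
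$$|h_t(y)-h_t(y')-\lambda(y-y')|\le\tfrac12|y-y'|\qquad(|y|,|y'|\le r).\tag{6}$$

We first show that $(x_n)$ follows an orbit in $\Omega$. By (4), $\|A_{n,t}-A_{n,0}\|\le C\gamma_n\delta/s'$. Evaluating at a norm-one lift of $x_n$, where $A_{n,t}$ vanishes, gives
$$\|A_{n,0}\|\,\sigma(x_n,\Omega)^k\le C\gamma_n\delta/s'.$$
By (4) again, $x_n$ is within $r$ of a point $\xi_n\in\Omega$. Then $\sigma(\xi_{n+1},f_0(\xi_n))\le\Lambda r$, so $\xi_{n+1}=f_0(\xi_n)$.

Thus for $n\ge m$, the points $x_n,x_{n+q},\dots$ stay in the disc $|y|\le r$ about one $\beta$. Their coordinates satisfy $y_{l+1}=h_t(y_l)$. Choose $\kappa\in[\frac12,1)$ at least as large as every attracting $|\lambda|$ and every indifferent $|\lambda-1|$.

*Repelling case.* By (6), $|y_{l+1}-y_l|=|\lambda|^l|y_1-y_0|$. This is bounded, so $y_1=y_0$. Both assertions follow.

*Attracting case.* By (6), $|y_{l+1}-y_l|\le\kappa^l$. Hence $|(\Delta_qu)_n|\le\kappa^{ej}$ for $n\ge m+qej$. Since $\Delta_q$ divides $\Delta_{qp^e}^{\,j}$ in $\mathbb Z[T]$, we get (5).

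*Indifferent case.* Let $\Psi\varphi=\varphi\circ h_t$, acting on power series over $\mathbb K$ that converge on $|y|\le r$. Since $\|h_t-y\|_r\le\kappa r$, we have $\|\Psi-1\|\le\kappa$. For any operator $V$ with $\|V\|\le\kappa$,
$$\|(1+V)^p-1\|\le\max(|p|\|V\|,\|V\|^p)\le\kappa\|V\|.$$
So $\|\Psi^{p^e}-1\|\le\kappa^e$. On our disc, $\iota$ is given by a series $\varphi$ of norm at most $1$. Finally,
$$(\Delta_{qp^e}^{\,j}u)_n=\big((\Psi^{p^e}-1)^j\varphi\big)(y_0),$$
which proves (5). ∎

### Propagation

Define $\theta\in(0,1)$ by $s=\delta^\theta(s')^{1-\theta}$.

**Lemma 3.3.** *Let $R(t,x)=\sum_{n\in I}r_n\,\iota(f_t^n(x))$, with $r_n\in\mathbb Z$ and $\#I=\ell\ge1$. Suppose $|R(t,x)|\le\epsilon\le1$ for all $\|t\|\le\delta$ and $x\in Z_t$. Then $|R(t,x)|\le C^{2\ell}\epsilon^\theta$ for all $\|t\|\le s$ and $x\in Z_t$.*

The loss $C^{2\ell}$ depends only on the number of iterates involved, and not on how high they are.

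*Proof.* Let $E_j(t)$ be the $j$th elementary symmetric function of $R(t,[a_1]),\dots,R(t,[a_k])$. Put $D_t=\prod_{n\in I}A_{n,t}(z,1)$ and $\Gamma=\prod_{n\in I}\gamma_n$. By (4),
$$C^{-\ell}\Gamma\le|D_t|\le C^\ell\Gamma\qquad(\|t\|\le s').$$

The product $D_tE_j(t)$ is a symmetric polynomial in the $a_i$, homogeneous of degree $\sum_{n\in I}d^n$ in each. So it is a polynomial in $z$ whose coefficients are analytic in $t$.

These coefficients are bounded by $C^\ell\Gamma$ for $\|t\|\le s'$, because $|\iota|\le1$. They are bounded by $C^\ell\Gamma\epsilon^j$ for $\|t\|\le\delta$. By convexity, they are bounded by $C^\ell\Gamma\epsilon^{j\theta}$ for $\|t\|\le s$.

Hence $|E_j(t)|\le C^{2\ell}\epsilon^{j\theta}$ for $\|t\|\le s$. Each $|R(t,[a_i])|$ is at most $\max_{j\ge1}|E_j(t)|^{1/j}$, and the lemma follows. ∎

### A gap around fixed points

The next lemma is of the kind proved in [BIJL, Theorem 4.1] and [BI, Lemma 5.2]; see [R3] for sharp estimates. We give a short proof of the form we need.

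**Lemma 3.4.** *There is $\eta=\eta(p,D,\Lambda)>0$ with the following property. Let $g$ be PCF of degree $D\ge2$, with Lipschitz constant $\Lambda\ge1$. If $g(x)=g(\beta)=\beta$ and $x\ne\beta$, then $\sigma(x,\beta)\ge\eta$.*

*Proof.* Put $R=1/\Lambda$. Choose $b>1$ with $1/b<\min_{1\le i\le D}|i|$, and put $\eta=R^2b^{-4D}$. Move $\beta$ to $0$ by an isometric Möbius map. Then $g$ maps $|y|<R$ into $|y|<1$.

Suppose the conclusion fails. Let $y_1$ be a nonzero root of $g$ of least absolute value $r$, so $r<\eta$. The maximum principle gives
$$|g(y)|\le|y|\,|y-y_1|/R^2\qquad(|y|<R).\tag{7}$$
So $0<|g(y)|<|y|$ whenever $0<|y|<r$, and all such points have infinite orbit.

One of the $D$ annuli $rb^{2i}<|y|<rb^{2i+2}$, $0\le i<D$, contains no zero of $g$. For that $i$, put $\rho=rb^{2i+1}$. Let $\mu\in[1,D]$ be the number of zeros of $g$ in $|y|<\rho$, with multiplicity. Write
$$\frac{yg'(y)}{g(y)}=\sum_{\alpha\in K}\mathrm{ord}_\alpha(g)\,\frac{y}{y-\alpha}.$$
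All poles of $g$ lie in $|y|\ge R>rb^{2D}$. Thus, for $|y|$ close to $\rho$, the sum differs from $\mu$ by less than $|\mu|$. Its absolute value is therefore constant there, so $yg'/g$ has equally many zeros and poles in $|y|<\rho$.

It has a pole at $y_1$, so it has a zero $c$ with $|c|<\rho$. It does not vanish at any root of $g$, so $g'(c)=0$ and $g(c)\ne0$. By (7),
$$0<|g(c)|\le\rho^2/R^2\le r^2b^{4D}/R^2<r.$$
So the critical point $c$ has infinite orbit, a contradiction. ∎

### Proof of Theorem 3.1

If no parameter satisfies the conditions, there is nothing to prove. Otherwise translate one such parameter to $0$; this changes none of the polydiscs.

The operator $\Delta_Q^j$ has $j+1\le2j$ terms. So Lemmas 3.2 and 3.3 give, for all $\|t\|\le s$ and $x\in Z_t$,
$$|(\Delta_{qp^e}^{\,j}u)_n|\le\epsilon_e^{\,j}\quad(n\ge m+qej),\qquad\text{where }\epsilon_e=C^4\kappa^{e\theta}\to0.\tag{8}$$

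Make the following choices, all independent of $t$:

- choose $e$ with $\epsilon_e<|p|^{1/(p-1)}$, and put $Q=qp^e$;
- choose $e'\ge e$ with $\epsilon_{e'}<\eta(p,d^Q,\Lambda^Q)$, and put $M=m+qe'$.

Now let $t$ be as in the theorem and $x\in Z_t$. Let $(\tilde x_n)$ be the periodic sequence that eventually agrees with $(x_n)$. Let $P$ be its period, and put $\tilde u_n=\iota(\tilde x_n)$.

*The period divides $Q$.* By (8) and periodicity, $|(\Delta_Q^j\tilde u)_n|\le\epsilon_e^j$ for all $n$. Expand $\tilde u_n=\sum_{\zeta^P=1}b_\zeta\zeta^n$ with $b_\zeta\in\mathbb K$. Fourier inversion gives
$$|b_\zeta|\,|\zeta^Q-1|^j=\Big|\frac1P\sum_{n=0}^{P-1}\zeta^{-n}(\Delta_Q^j\tilde u)_n\Big|\le|P|^{-1}\epsilon_e^j.$$
If $b_\zeta\ne0$, letting $j\to\infty$ gives $|\zeta^Q-1|\le\epsilon_e<|p|^{1/(p-1)}$. The only root of unity this close to $1$ is $1$. Hence $\tilde x_{n+Q}=\tilde x_n$.

*The preperiod is at most $M$.* Use (8) with $e'$ and $j=1$. By the ultrametric inequality, $\sigma(x_n,x_{n+lqp^{e'}})\le\epsilon_{e'}$ for all $n\ge M$ and $l\ge0$. Taking $l$ large gives $\sigma(x_n,\tilde x_n)\le\epsilon_{e'}$.

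Suppose $x_n\ne\tilde x_n$ for some $n\ge M$, and take the largest such $n$. Then
$$f_t^Q(x_n)=\tilde x_{n+Q}=\tilde x_n=f_t^Q(\tilde x_n).$$
This contradicts Lemma 3.4 for the PCF map $f_t^Q$. ∎

### Proof of Theorem A

Apply Theorem 3.1 to $A_t=W_{F_t}$. This bounds the postcritical sets, and Thurston rigidity gives finitely many rigid classes.

Suppose $N=1$ and (a) fails. Then infinitely many parameters in one closed subdisc map into $\mathcal L$ or into one conjugacy class. These sets are Zariski closed, so the identity theorem gives (b) or (c). ∎

## 4. The converse

**Proposition 4.1.** *Let $N=1$ and let $a$ be a marked point that is not passive. Then some closed subdisc contains infinitely many $t$ for which $a(t)$ is periodic.*

*Proof.* Let $B=\{|t|\le s\}$ with $0<s<S$. Suppose the set $E$ of such parameters in $B$ is finite. We show that $g_a$ is constant on $B$.

Let $\mathcal V$ be the real vector space of functions on $B\setminus E$ spanned by $1$ and the functions $\log|t-\tau|$, $\tau\in E$. The zeros in $B$ of the analytic function $h_n=F_t^n(a)\wedge a$ lie in $E$. So $d^{-n}\log|h_n|\in\mathcal V$. By (1),
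$$d^{-n}\log|h_n(t)|=g_a(t)+d^{-n}\log\sigma\big(f_t^n(a(t)),a(t)\big)+O(d^{-n}).\tag{9}$$

Let $\Sigma\subset B\setminus E$ be finite. For $t\in\Sigma$ the point $a(t)$ is not periodic. So there is $\epsilon>0$ such that, for each $t\in\Sigma$, the $\epsilon$-disc about $a(t)$ is disjoint from its first $\#\Sigma$ images under $f_t$.

Among any $\#\Sigma+1$ consecutive times, the orbit of each $a(t)$ therefore visits its disc at most once. Hence there are infinitely many $n$ at which none of these orbits is in its disc. Along those $n$, the right side of (9) tends to $g_a$ on $\Sigma$.

Thus $g_a$ lies in the closure of $\mathcal V$ for the topology of pointwise convergence. A finite-dimensional subspace is closed, so $g_a\in\mathcal V$. Since $g_a$ is bounded on $B$, the coefficients of the logarithms vanish. By continuity, $g_a$ is constant on $B$. ∎

**Proof of Theorem B.** Let $c$ be the free critical point. By (2) and Lemma 2.1(2), $L$ is constant exactly when $c$ is passive.

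If $c$ is passive, Theorem 3.1 shows that the PCF parameters in a closed subdisc satisfy one relation $f_t^{M+Q}(c)=f_t^M(c)$. This relation does not hold identically, so (a) holds. If $c$ is not passive, Proposition 4.1 shows that (a) fails.

For the last assertion, apply the equivalence to small discs about a given parameter. ∎

## 5. The local dimension

Let $\mathcal X$ be the variety of tuples $(f,c_1,\dots,c_{2d-2})$, where the $c_i$ list the critical points of $f$ with multiplicity. It is finite over $\mathrm{Rat}_d$. It is locally cut out by $2d-2$ equations in $\mathrm{Rat}_d\times(\mathbb P^1)^{2d-2}$, so it has pure dimension $2d+1$. Each fibre of $\mathcal X\to M_d$ is a finite union of three-dimensional orbits.

Let $H_i(M,Q)\subset\mathcal X$ be the locus $f^{M+Q}(c_i)=f^M(c_i)$. It is locally given by one equation. Say that $c_i$ is *persistent* on a subvariety $V$ if $V$ lies in some $H_i(M,Q)$. Call a point of $\mathcal X$ PCF or rigid if its map is.

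**Lemma 5.1.** *Let $V\subset\mathcal X$ be irreducible and closed, and contain a rigid PCF point $x$. If $c_i$ is persistent on $V$ for all $i$ outside an index set $I$, then $\dim V\le3+\#I$.*

*Proof.* Choose $M,Q$ with $x\in H_i(M,Q)$ for all $i$. A component $V'$ through $x$ of $V\cap\bigcap_{i\in I}H_i(M,Q)$ has dimension at least $\dim V-\#I$.

Every critical point is persistent on $V'$. By Thurston rigidity, $V'$ lies over the union of $\mathcal L$ and finitely many conjugacy classes. These sets are closed, and $V'$ is irreducible and contains $x$. So $V'$ lies over one class, and $\dim V'\le3$. ∎

### The upper bound in Theorem C

Let $c$ be a trapped critical point of $f$, with $f^m(c)\in U$ and $f^q(U)\subset U$. The disc $U$ is at positive distance from its complement. So $g^{m+lq}(a)\in U$ for all $l\ge0$, whenever $(g,a)$ is close enough to $(f,c)$.

Regard the coefficients of $g$ and a local coordinate of $a$ as independent parameters in a small polydisc. By Lemma 2.1(1), the marked point $a$ is passive. Theorem 3.1 now gives $M,Q$ such that $g^{M+Q}(a)=g^M(a)$ whenever $g$ is a PCF map near $f$ and $a$ is a critical point of $g$ near $c$. Choose $M,Q$ to work for all trapped critical points of $f$.

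Put $\nu=\nu(f)$. By continuity of roots, every PCF map near $f$ lifts to a point of
$$Y=\bigcap_{i>\nu}H_i(M,Q).$$
By Lemma 5.1, each component of $Y$ containing a rigid PCF point has dimension at most $3+\nu$. Each component is invariant under the connected group $\mathrm{PGL}_2$. So the images in $M_d$ of these finitely many components have dimension at most $\nu$. ∎

### The lower bound in Theorem C

We impose critical relations one at a time, as is usual in complex dynamics.

**Lemma 5.2.** *Let $V,x,I$ be as in Lemma 5.1, with $\dim V\ge3+\#I$. Suppose that at $x$ each $c_i$, $i\in I$, lands on a repelling cycle. Then for every open neighbourhood $\mathcal U$ of $x$, the rigid PCF points of $\mathcal U\cap V$ are Zariski dense in $V$.*

*Proof.* Shrink $\mathcal U$ so that it contains no point over $\mathcal L$. We use induction on $\#I$.

If $I$ is empty, every point of $V$ is PCF. The claim follows because a nonempty $p$-adically open subset of an irreducible variety over $K$ is Zariski dense.

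Otherwise pick $j\in I$, and choose $M,Q$ with $x\in H_i:=H_i(M,Q)$ for all $i$. A component $V'$ through $x$ of $V\cap\bigcap_{i\in I\setminus\{j\}}H_i$ has dimension at least $4$. By Lemma 5.1, $V'\not\subset H_j$.

Take an irreducible curve in $V'$ through $x$ that is not contained in $H_j$. It meets $H_j$ in a finite set. A local parameter on its normalization gives a nonconstant analytic disc $t\mapsto x(t)\in\mathcal U\cap V'$ with $x(0)=x$. Make the disc so small that the cycles reached by the $c_i$, $i\in I\setminus\{j\}$, remain repelling.

The point $c_j$ is not passive on this disc. Otherwise the last assertion of Lemma 3.2 would give $x(t)\in H_j$ for all small $t$. By Proposition 4.1, $c_j$ is periodic at infinitely many parameters in a closed subdisc.

At $t=0$ it is not periodic, since it is critical and lands on a repelling cycle. So each period occurs only finitely often in that subdisc. We obtain rigid PCF points $x^{(n)}\in\mathcal U\cap V'$ at which $c_j$ has exact period $P_n$, with $P_1<P_2<\cdots$.

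Let $V_n$ be a component through $x^{(n)}$ of $V\cap H_j(0,P_n)$. Since $x\notin H_j(0,P_n)$, it has codimension one in $V$. The $V_n$ are distinct, because $x^{(n')}\notin V_n$ for $n'>n$.

The induction hypothesis applies to $(V_n,x^{(n)},I\setminus\{j\})$. So the Zariski closure of the rigid PCF points of $\mathcal U\cap V$ contains infinitely many irreducible hypersurfaces of $V$. It therefore equals $V$. ∎

Now let $f$ be rigid PCF. Lift it to $x\in\mathcal X$ so that $c_1,\dots,c_\nu$ are the critical points landing on repelling cycles. Choose $M,Q$ with $x\in H_i(M,Q)$ for all $i$.

A component $V$ through $x$ of $\bigcap_{i>\nu}H_i(M,Q)$ satisfies
$$\dim V\ge(2d+1)-(2d-2-\nu)=3+\nu.$$
By Lemma 5.2, the Zariski closure of the rigid PCF classes in any neighbourhood of $[f]$ contains the image of $V$. That image has dimension at least $\nu$. This completes the proof of Theorem C. ∎

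### Proof of Corollary D

(1) On the open polydisc $\|F'-F\|<\|W_F\|$, every $F'$ has good reduction and $\|W_{F'}\|=\|W_F\|$. Its Green function is $\log\|\cdot\|$, so (2) gives $L=\log\|W_F\|$. Apply Theorem A.

For sharpness, take $f=z^2$, so that $\|W_F\|=|2|$. The closed ball of radius $|2|$ contains $z^2+2bz$ for all $|b|\le1$, and this map is conjugate to $z^2+b-b^2$. Thus every $z^2+c$ with $|c|\le1$ occurs, including the infinitely many PCF ones.

(2) For potentially good reduction, use (1). A flexible Lattès map is PCF and has no repelling cycle, so $\nu=0$ and Theorem C applies.

(3) A map with potentially good reduction is conjugate to one with good reduction over an extension of degree bounded in terms of $d$ [Be]. The field $\mathbb Q_p$ has finitely many extensions of bounded degree. So it suffices to treat maps with good reduction over one finite extension $E$.

The lifts over $E$ with $\|F\|=|\mathrm{Res}\,F|=1$ form a compact set. Finitely many of the balls in (1) cover it. ∎

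## 6. Accumulation for every prime and degree

**Proof of Theorem E.** Put $\varphi(z)=z/(1+z)^d$ and $f_t=t\varphi$. The critical points are $-1$, with multiplicity $d-1$; $\infty$, with multiplicity $d-2$; and $c=1/(d-1)$. We have
$$-1\mapsto\infty\mapsto0\mapsto0,\qquad f_t'(0)=t.$$

It suffices to find $t$ with $|t|>1$ for which $c$ is preperiodic. Such an $f_t$ is PCF, and it is rigid because $0$ is repelling. It has $\nu\ge2d-3$, so Theorem C finishes the proof.

Write $z_n=f_t^n(c)$ and $v=\varphi(c)=(d-1)^{d-1}/d^d$.

*Case 1: $p\mid d-1$.* Then $|v|<1$. Take $t=-1/v$, so that $z_1=-1$.

*Case 2: $p\mid d$.* Then $|v|>1$. Put $t=-v^{d-1}(1+y)$ with $|y|<1$. We have $z_1=tv$, and successively $|z_j|=|t|^{j-1-d}$ for $2\le j\le d+1$. Moreover
$$z_{d+1}=-(1+y)u,\qquad u=(1+1/z_1)^{-d}\prod_{j=2}^d(1+z_j)^{-d}.$$
Here $|u-1|\le|t|^{-1}=|v|^{1-d}$. Thus $z_{d+1}+1$ equals $-y$ plus an analytic function bounded by $|v|^{1-d}<1$ on $|y|<1$. Its Newton polygon shows that it has a zero in this disc. At that zero, $z_{d+1}=-1$.

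*Case 3: $p\nmid d(d-1)$.* Put $\epsilon=1/t$ and $F(X,Y)=(XY^{d-1},\epsilon(X+Y)^d)$. Let $(P_n,Q_n)\in\mathbb Z_{(p)}[\epsilon]^2$ be $F^{dn}(c,1)$ divided by the largest power of $\epsilon$ that divides both entries. For $n\ne m$, put
$$R_{n,m}=P_nQ_m-P_mQ_n.$$

First, $R_{n,m}(0)\ne0$. Indeed, suppose $z\in\mathbb Q(\epsilon)$ takes a finite value $x>0$ at $\epsilon=0$. Then the leading terms at $\epsilon=0$ are
$$f_t(z)\sim t\varphi(x),\qquad f_t^j(z)\sim t^{j-d}\varphi(x)^{1-d}\quad(2\le j\le d).$$
So $f_t^d(z)$ takes the value $((1+x)^d/x)^{d-1}>x$ at $\epsilon=0$. Hence the rational numbers $P_n(0)/Q_n(0)$ are strictly increasing.

Second, $R_{n,m}\not\equiv0\pmod p$. Indeed, $F$ is nondegenerate over $\mathbb F_p(t)$, and $c\not\equiv0,-1\pmod p$. Over this field $z_n$ vanishes to order exactly $n$ at $t=0$, so the $z_n$ are distinct.

Third, the pairs $(P_n(0),Q_n(0))$ take finitely many values modulo $p$. So $R_{n,m}(0)\equiv0\pmod p$ for some $n\ne m$.

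For this pair, $0<|R_{n,m}(0)|<1=\|R_{n,m}\|$. The Newton polygon gives a root with $0<|\epsilon|<1$. At that root, $|t|>1$ and $z_{dn}=z_{dm}$. ∎

**Remark.** These families show that the hypothesis of Theorem A is strictly weaker than that of [BI]. Take a small disc about the parameter just found. Either $c$ is passive on it, or, by Proposition 4.1, $c$ is periodic at some parameter in it. In the second case $c$ is trapped there, and so is passive on a smaller disc about that parameter.

Either way we obtain a non-isotrivial family that contains a PCF map and has constant $L$. The hypothesis of [BI] fails on every subdisc, because the critical point $-1$ lands on a repelling fixed point.
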